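# The Reductive Theory of Higher Rank Acylindricity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balasubramanya and Fernós proved that a finitely generated group acting AU-acylindrically on a finite product of hyperbolic spaces, with all factors of general type, virtually has a canonical product decomposition. We remove finite generation and show that the decomposed subgroup is unique. For acylindrical actions we also remove every condition on the factors: the amenable radical is virtually abelian, and the quotient decomposes. The same holds for all hierarchically hyperbolic groups. As applications, we answer their question on subdirect products and show that the groups in the first alternative of a conjecture of Sela are, up to virtual isomorphism, central extensions of products of hyperbolic groups.

**Standing notation.**

| Symbol | Meaning |
|---|---|
| $\mathbb X=\prod_{i=1}^D X_i$ | product of geodesic hyperbolic spaces, with the $\ell^\infty$ metric |
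| $\operatorname{Aut}\mathbb X$ | isometries of $\mathbb X$ that permute the factors |
| $\mathrm{set}_\epsilon(x,y)$ | group elements moving both $x$ and $y$ by at most $\epsilon$ |
| $\Gamma_0$ | a finite index normal subgroup of $\Gamma$ preserving each factor and fixing the limit points of lineal factors |
| $I$ | indices of the general type factors |
| $P$ | indices of the parabolic, lineal and quasi-parabolic factors |
| $D_{\rm gt},\ D_{\rm lin}$ | numbers of general type and of lineal factors |
| $\Lambda_i,\ T_i$ (for $i\in I$) | limit set of $\Gamma_0$ in $\partial X_i$, and kernel of its action on $\Lambda_i$ |
| $T$ | $\bigcap_{i\in I}T_i$, or $\Gamma_0$ if $I=\varnothing$ |
| $\mathcal A$ | amenable radical of $\Gamma$ |

## 1. Introduction

A lattice in a semi-simple Lie group is virtually isomorphic to a product of irreducible lattices. Balasubramanya and Fernós [BF, Theorem A] extended this to groups acting AU-acylindrically on finite products of hyperbolic spaces. They assume that the group is finitely generated and that every factor is of general type. They obtain finitely many characteristic subgroups of minimal index in $\Gamma/\mathcal A$, each a product of strongly irreducible groups.

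The second assumption rules out examples as simple as the fundamental group of the unit tangent bundle of a hyperbolic surface. In the linear theory, such examples lead from semi-simple to reductive groups: one allows a central torus and decomposes the quotient. We show that acylindricity alone forces this picture, for arbitrary groups and arbitrary factors.

Hierarchically hyperbolic groups (HHGs) need separate treatment. As pointed out in [BF1], the action of an HHG on the product of its eyries need not be acylindrical. That paper announces a decomposition for colorable HHGs, and stability under subdirect products, in a sequel that we have not seen. Our results cover both classes and do not need colorability.

Several of our tools have precedents. Recovering direct factors as centralizers goes back to Wilson's structure lattice [Wi]; see also [CRW]. Automorphism groups of products are treated in [BFS]. Tao and Wan [TW] relate proper actions of central extensions on products of hyperbolic spaces to bounded Euler classes, and Section 4 is close in spirit to their work. The proof of Theorem C adapts the classical argument that a cocompact lattice with one discrete projection is reducible; compare [BM] and [Ma, §6].

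## 2. Main Theorems

An action is *AU-acylindrical* if for each $\epsilon$ there is $R(\epsilon)$ such that $\mathrm{set}_\epsilon(x,y)$ is finite whenever $d(x,y)\ge R(\epsilon)$. It is *acylindrical* if these sets have cardinality at most some $N(\epsilon)$.

A group is *strongly irreducible* if no finite index subgroup, and no quotient by a finite normal subgroup, is a direct product of two non-trivial groups. A *splitting* of a group is a finite family of non-trivial, pairwise commuting subgroups whose product has finite index.

**Theorem A (Canonical product decomposition).** *Let $\Gamma$ be any group and let $\Gamma\to\operatorname{Aut}\mathbb X$ have unbounded orbits. Assume one of the following:*

* *(a) the action is acylindrical;*
* *(b) the action is AU-acylindrical, and no factor is parabolic or quasi-parabolic;*
* *(c) $\Gamma$ is an HHG and $\mathbb X$ is the product of its eyries.*

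*Then $\mathcal A$ is virtually $\mathbb Z^k$ with $k\le D_{\rm lin}$. The group $G=\Gamma/\mathcal A$ has subgroups $\Gamma_1,\dots,\Gamma_F$, with $F\le D_{\rm gt}$ and unique up to order, such that:*

1. *Each $\Gamma_j$ is infinite and strongly irreducible, and $\Gamma'=\Gamma_1\times\dots\times\Gamma_F$ is characteristic of finite index in $G$.*
2. *For every splitting $K_1,\dots,K_m$ of $G$ there is a partition $J_1\sqcup\dots\sqcup J_m$ of $\{1,\dots,F\}$ such that $K_a$ is commensurable with $\prod_{j\in J_a}\Gamma_j$. If $K_a$ is strongly irreducible, it is contained in a single $\Gamma_j$.*
3. *Let $\Delta$ run over the isomorphism types of the factors, with multiplicities $n_\Delta$. Then*
$$\operatorname{Aut}\Gamma'\cong\prod_\Delta\operatorname{Aut}(\Delta)\wr\operatorname{Sym}(n_\Delta),\qquad \operatorname{Out}\Gamma'\cong\prod_\Delta\operatorname{Out}(\Delta)\wr\operatorname{Sym}(n_\Delta).$$
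*The same formula holds for the abstract commensurator $\operatorname{Comm}G$, with commensurability classes in place of isomorphism types.*
4. *Let $\Phi_j\le\operatorname{Out}\Gamma_j$ be the finite group induced by $N_G(\Gamma_j)$. Then $\operatorname{Out}G$ is virtually isomorphic to $\prod_j C_{\operatorname{Out}\Gamma_j}(\Phi_j)$, where $j$ runs over the $G$-conjugacy classes of factors.*

The setting of [BF, Theorem A] is the case of (b) in which $\Gamma$ is finitely generated and $D_{\rm gt}=D$. By (2), $\Gamma'$ contains every finite index product of strongly irreducible groups, so the finitely many subgroups found there are all equal. Item (4) passes from $\Gamma'$ to $G$ itself, which matters because $\operatorname{Out}$ is not a commensurability invariant. The case $D_{\rm gt}=0$ of (a) recovers the Tits alternative of [BF]. Section 6 shows that the bounds are attained and that the restrictions in (b) are needed.

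**Theorem B (The factors are semi-simple).** *Assume (a) or (b), and $F\geq 1$. If $P=\varnothing$, each $\Gamma_j$ acts (AU-)acylindrically, with general type factors, on a finite product of hyperbolic spaces. If $P\neq\varnothing$ and $\Gamma$ is finitely generated, then $G$ and each $\Gamma_j$ act properly, with general type factors, on such a product.*

We now turn to Sela's conjecture, as formulated in [BF, §10]. It concerns colorable HHGs satisfying one of two alternatives:

* (S1) the actions on the Bestvina–Bromberg–Fujiwara quasi-trees of metric spaces are weakly acylindrical;
* (S2) the actions on the projection complexes, and of each domain stabilizer on its domain, are weakly acylindrical.

It also assumes that the higher rank Makanin–Razborov diagram is single ended. It predicts that a finite index subgroup of $\operatorname{Out}\Gamma$ maps, with finitely generated virtually abelian kernel, to a product of orbifold mapping class groups and outer automorphism groups of virtually abelian groups. Sela proves this when each collection in the diagram has at most one non-trivial resolution [Se2, Theorem 1.15].

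Under either alternative the actions on the eyries are weakly acylindrical. Question 3 of [BF] asks when the resulting subdirect product has finite index. The answer is that it always does.

**Theorem C (Weakly acylindrical eyries split off).** *Let $\Gamma$ be an infinite HHG. Suppose that $\Gamma_0$ acts weakly acylindrically on an eyrie $X_i$ that is not a quasi-line. Then some $\Gamma_j$ is commensurable with the acylindrically hyperbolic group $\Gamma_0/T_i$. If this holds for every eyrie that is not a quasi-line, then $k+F=D$ and $\Gamma_0/T$ has finite index in $\prod_{i\in I}\Gamma_0/T_i$.*

**Theorem D (Sela's first alternative).** *Let $\Gamma$ be an infinite colorable HHG satisfying (S1). Then every $\Gamma_j$ is a hyperbolic group, and $\Gamma$ is virtually isomorphic to a central extension of a product of $F$ hyperbolic groups by $\mathbb Z^{D-F}$.*

*If the $\Gamma_j$ are one-ended, then a finite index subgroup of $\operatorname{Out}\Gamma$ maps to a group $B$ with finitely generated virtually abelian kernel. Here $B$ is the product of the mapping class groups of the 2-orbifolds in the JSJ decompositions of finite index subgroups of the $\Gamma_j$ and, if $k>0$, of two groups $\mathrm{GL}_n(\mathbb Z)$.*

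This gives a conclusion of the conjectured form under (S1), with quasi-line eyries allowed. It falls short of the full conjecture in two ways. We use one-endedness of the $\Gamma_j$ in place of single-endedness of Sela's diagram, and we do not compare $B$ with his higher rank JSJ decomposition. Under (S2) we obtain only Theorem C.

**Structure of the paper.** Section 3 collects background. Section 4 determines the radical. Section 5 proves Theorems A and B, Section 6 gives examples, and Section 7 proves Theorems C and D.

## 3. Basics

### 3.1. Isometric actions in rank-1

We use Gromov's classification of actions as elliptic, parabolic, lineal, quasi-parabolic or of general type [CCMT, §3]. Passing to a finite index subgroup changes neither the type nor the limit set. A cobounded action on an unbounded space has loxodromic elements.

For a general type action, the limit set is the smallest non-empty closed invariant subset of the boundary [DSU, §7.4]. In particular, attracting points of loxodromics are dense in it. By ping-pong, a non-abelian free subgroup acts faithfully on it.

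**Lemma 3.1.** *Let $H\to\operatorname{Isom}X$ be of general type with limit set $\Lambda$, and let $N\trianglelefteq H$. Either $N$ is elliptic and acts trivially on $\Lambda$, or $N$ is of general type with limit set $\Lambda$. In the second case, an isometry that preserves $\Lambda$ and commutes with $N$ on $\Lambda$ acts trivially on $\Lambda$.*

*Proof.* If $Nx$ has diameter $r$, then by normality $N$ moves every point of $Hx$ by at most $r$. So it fixes $\Lambda$ pointwise.

Otherwise the limit set of $N$ is non-empty, closed and $H$-invariant, hence equal to $\Lambda$. If $N$ were quasi-parabolic, $H$ would fix its unique fixed point. So $N$ is of general type. An isometry commuting on $\Lambda$ with a loxodromic of $N$ fixes its attracting point, and these points are dense. ∎

The next two lemmas are known. For the first see [BF, §4.2], where the estimate is credited to Abbott, Balasubramanya and Rasmussen.

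**Lemma 3.2.** *Let $H$ fix $\xi\in\partial X$, and let $q$ be a $(1,20\delta)$-quasigeodesic ray to $\xi$. The Busemann quasimorphism $\beta\colon H\to\mathbb R$ is homogeneous, and $|\beta(g)|$ is the stable translation length of $g$. There is $C$ such that every $g\in H$ satisfies*
$$d(q(t),gq(t))\le|\beta(g)|+C\quad\text{for all } t\ge t_0(g).$$
*If the action is lineal and $q$ joins the two limit points, this holds for all $t$.*

Homogeneous quasimorphisms are conjugation invariant, are bounded on the set of commutators, and restrict to homomorphisms on amenable subgroups.

**Lemma 3.3** ([BFG, Lemma 4.10])**.** *Let $H$ act on $X$ and let $N\trianglelefteq H$ be elliptic. Then $H/N$ acts on a hyperbolic graph that is $H$-equivariantly quasi-isometric to an invariant quasiconvex subset of $X$.*

We also use the following observation, which holds because $[s,g]=sgs^{-1}g^{-1}$ determines the coset $gC(s)$.

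> (†) Let $\Sigma$ be a finite set and $S$ any set of group elements. If $\{[s,g]: s\in\Sigma,\ g\in S\}$ is finite, then $S$ is covered by finitely many cosets of the centralizer of $\Sigma$.

### 3.2. Hierarchically hyperbolic groups

We follow [BHS2] and [PS, §2]. An HHG $\Gamma$ is finitely generated, with word metric $d$. It acts on a set of domains $U$, each with a hyperbolic space $\mathcal CU$. The projections $\pi_U(x)$ and the sets $\rho^U_V$ are equivariant and have diameter at most a constant $E$. Write $d_U(x,y)=\operatorname{diam}(\pi_U(x)\cup\pi_U(y))$. After enlarging $E$, the following hold.

* **(H1)** Each $\pi_U$ is coarsely onto, and $d_U\le Ed+E$. Bounded domains have diameter at most $E$. For given $x,y$, only finitely many $U$ have $d_U(x,y)>E$. A bound on $\sup_Ud_U(x,y)$ gives a bound on $d(x,y)$.
* **(H2)** If $U\sqsubsetneq W$ and $d_U(x,y)>E$, then every geodesic from $\pi_W(x)$ to $\pi_W(y)$ passes within $E$ of $\rho^U_W$.
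* **(H3)** [BHS2, Construction 5.10] Given $U$ and $x,z\in\Gamma$, there is $m_U(x,z)\in\Gamma$ with the following projections. For $Y\sqsubseteq U$ it is $E$-close to $x$ in $\mathcal CY$. For $Y\perp U$ it is $E$-close to $z$. For all other $Y$ it is $E$-close to $\rho^U_Y$.
* **(H4)** [PS] If $\Gamma$ is infinite, there is a non-empty $\Gamma$-invariant set of pairwise orthogonal unbounded domains $W_1,\dots,W_D$, the *eyries*, such that every unbounded domain is nested in one of them.

Put $X_i=\mathcal CW_i$. The action of $\Gamma_0$ on $X_i$ is cobounded. Define
$$\sigma_i(x,y)=\sup_{U\sqsubseteq W_i}d_U(x,y),\qquad \ell_i(g)=\sigma_i(1,g).$$
Each $\sigma_i$ is $\Gamma_0$-invariant and satisfies the triangle inequality, so $\ell_i$ is symmetric and subadditive on $\Gamma_0$. We record two consequences. The first follows from (H1) and (H4). For the second, apply (H3) to each eyrie in turn, move to a nearest element of $\Gamma_0$, and enlarge $E$.

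* **(H5)** A subset of $\Gamma_0$ on which all the $\ell_i$ are bounded is finite.
* **(H6)** Given $x_1,\dots,x_D\in\Gamma$, there is $g\in\Gamma_0$ with $\sigma_i(g,x_i)\le E$ for all $i$.

**Lemma 3.4.** *Let $W=W_i$, $g\in\Gamma_0$ and $x,y\in\Gamma$. Suppose that $d_W(x,gx)\le r$, $d_W(y,gy)\le r$ and $d_W(x,y)>2r+5E$. Then $\sigma_i(x,gx)\le2\sigma_i(x,y)+E$.*

*Proof.* The required bound on $d_W(x,gx)$ is clear. Let $U\sqsubsetneq W$. If both $d_U(x,gx)$ and $d_U(y,gy)$ exceeded $E$, then (H2) would give $d_W(x,y)\le2r+5E$. So either $d_U(x,gx)\le E$, or
$$d_U(x,gx)\le d_U(x,y)+E+d_U(gy,gx)\le2\sigma_i(x,y)+E.\qquad∎$$

Thus $\ell_i$ is bounded on any set of elements that move all points of $X_i$ by a uniformly bounded amount. By Lemma 3.1 and coboundedness, this applies to $T_i$ for $i\in I$.

## 4. Actions in Higher Rank

For $i\in P$, the group $\Gamma_0$ fixes a point $\xi_i\in\partial X_i$. Let $q_i$ and $\beta_i$ be as in Lemma 3.2, and put $\beta=(\beta_i)_{i\in P}\colon\Gamma_0\to\mathbb R^P$. Our goal is the following.

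**Theorem 4.1.** *Assume (a), (b) or (c). Then $\beta|_T$ is a homomorphism with finite kernel $T_{\rm fin}$. The group $T/T_{\rm fin}$ is central in $\Gamma_0/T_{\rm fin}$ and is isomorphic to $\mathbb Z^k$, with $k\le D_{\rm lin}$. In case (c), every eyrie indexed by $P$ is a quasi-line, and $k=|P|=D-D_{\rm gt}$.*

Fix a base point $o=(o_i)\in\mathbb X$. In cases (a) and (b) put $\ell(g)=\max_{i\in I}d(o_i,go_i)$. In case (c) put $\ell=\max_{i\in I}\ell_i$. If $I=\varnothing$, put $\ell=0$. Then $\ell$ is symmetric and subadditive. It is bounded on $T$ by Lemmas 3.1 and 3.4.

**Lemma 4.2.** *Assume (c), or assume (a) or (b) with $P\ne\varnothing$. Then for every $r$ the set*
$$S_r=\{g\in\Gamma_0:\ \ell(g)\le r,\ \|\beta(g)\|_\infty\le r\}$$
*is finite.*

*Proof.* In cases (a) and (b), let $x(t)\in\mathbb X$ have coordinate $q_i(t)$ for $i\in P$ and $o_i$ otherwise. By Lemma 3.2 there is $\epsilon$, depending only on $r$, such that each $g\in S_r$ moves $x(t)$ by at most $\epsilon$ for all large $t$.

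Since $P\neq\varnothing$, any finite subset of $S_r$ lies in some $\mathrm{set}_\epsilon(x(t),x(t'))$ with $d(x(t),x(t'))\ge R(\epsilon)$. In case (a) this gives $|S_r|\le N(\epsilon)$. In case (b) the estimate holds for all $t$, so $S_r$ lies in a single such set and is finite.

In case (c), no factor is elliptic or parabolic. For $i\in P$ choose $t_i\in\Gamma_0$ loxodromic on $X_i$ with attracting point $\xi_i$. As $n\to\infty$, the projections $\pi_{W_i}(t_i^n)$ tend to $\xi_i$ within bounded distance of $q_i$. By Lemma 3.2 there is $r'$ such that each $g\in S_r$ has $d_{W_i}(t_i^n,gt_i^n)\le r'$ for all large $n$.

Choose $L$ with $d_{W_i}(1,t_i^L)>2r'+5E$ for all $i\in P$. Lemma 3.4, applied to $t_i^n$ and $t_i^{n+L}$, gives
$$\sigma_i(t_i^n,gt_i^n)\le2\ell_i(t_i^L)+E\quad\text{for all large }n.$$
By (H6), choose $z_n\in\Gamma_0$ with $\sigma_i(z_n,t_i^n)\le E$ for $i\in P$ and $\ell_i(z_n)\le E$ for $i\in I$. For each $g\in S_r$ and all large $n$, every $\ell_i(z_n^{-1}gz_n)$ is bounded by a constant independent of $g$ and $n$. By (H5), all finite subsets of $S_r$ are conjugate into one finite set. So $S_r$ is finite. ∎

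**Lemma 4.3.** *Under the hypotheses of Lemma 4.2, the commutators of elements of an $\ell$-bounded set form a finite set. If $\Gamma$ is finitely generated, every $\ell$-bounded set is covered by finitely many cosets of $T$.*

*Proof.* Both $\ell$ and $\beta$ are bounded on these commutators, so Lemma 4.2 applies. For the second claim, add a finite generating set of $\Gamma_0$ to the bounded set and use (†). This covers the set by finitely many cosets of the centre of $\Gamma_0$, which lies in $T$ by Lemma 3.1. ∎

*Proof of Theorem 4.1.* First assume (a) or (b) with $P=\varnothing$. Then $To$ is bounded, say of diameter $\epsilon$. By normality, $T\subset\mathrm{set}_\epsilon(o,\gamma o)$ for every $\gamma\in\Gamma_0$. Orbits are unbounded, so $T$ is finite.

In the remaining cases, Lemma 4.3 shows that the conjugacy classes of $T$ have bounded size. By Neumann's theorem [Ne], $[T,T]$ is finite. So $T$ is amenable and $\beta|_T$ is a homomorphism. By Lemma 4.2 it has finite kernel and discrete image. Conjugation invariance of $\beta$ shows that $T/T_{\rm fin}$ is central in $\Gamma_0/T_{\rm fin}$.

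In particular, each $t\in T$ is centralized by a finite index subgroup of $\Gamma_0$. If $\beta_i(t)\ne0$, this subgroup preserves the fixed pair of the loxodromic $t$, so the factor $X_i$ is lineal. Hence $\beta(T)$ lies in a subspace of dimension $D_{\rm lin}$, and $k\le D_{\rm lin}$.

Finally assume (c). Given integers $(n_i)_{i\in P}$, (H6) provides $g\in\Gamma_0$ with $\ell(g)\le E$ and $\sigma_i(g,t_i^{n_i})\le E$ for $i\in P$. Then $|\beta_i(t_i^{-n_i}g)|\le E$, so $\beta_i(g)$ is uniformly close to $n_i\beta_i(t_i)$. Thus $\beta(\{\ell\le E\})$ is coarsely dense in $\mathbb R^P$. By Lemma 4.3, so is $\beta(T)$. Hence $|P|=k\le D_{\rm lin}$. Every factor indexed by $P$ is therefore lineal and cobounded, so it is a quasi-line. ∎

## 5. The Theory is Reductive

In this section the action $\Gamma\to\operatorname{Aut}\mathbb X$ is arbitrary until stated otherwise. The subgroup $T$ is normal in $\Gamma$. Put
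$$\mathcal R=\{\gamma\in\Gamma:[\gamma,\Gamma_0]\subset T\},\qquad G=\Gamma/\mathcal R,$$
and let $G_0$ be the image of $\Gamma_0$ in $G$.

**Theorem 5.1.** *The subgroup $T$ has finite index in $\mathcal R$. The group $G$ has trivial amenable radical, and has subgroups $\Gamma_1,\dots,\Gamma_F$, with $F\le D_{\rm gt}$ and unique up to order, satisfying (1)–(4) of Theorem A.*

Whenever $T$ is amenable, this gives $\mathcal R=\mathcal A$. So Theorem A follows from Theorems 4.1 and 5.1. Conclusions (1)–(4) also hold for subdirect products of finitely many groups as in Theorem A, since $T$ is amenable for the action on the product of all the spaces involved.

**Lemma 5.2.** *We have $\mathcal R\cap\Gamma_0=T$. Every finite index subgroup of $G$ has trivial centralizer, and $G$ has trivial amenable radical.*

*Proof.* By Lemma 3.1, an element of $\Gamma_0$ that commutes modulo $T$ with a finite index subgroup of $\Gamma_0$ lies in $T$. So $\mathcal R\cap\Gamma_0=T$, the group $G_0=\Gamma_0/T$ acts faithfully on $\bigsqcup_{i\in I}\Lambda_i$, and finite index subgroups of $G_0$ have trivial centralizer in $G_0$.

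Let $\gamma\in G$ centralize a finite index subgroup $N$. We may take $N\le G_0$ and $N$ normal in $G$. For $g\in G_0$, the commutator $[\gamma,g]$ lies in $G_0$ and centralizes $N$, so it is trivial. By the definition of $\mathcal R$, we get $\gamma=1$.

Let $M\trianglelefteq G$ be amenable. By Lemma 3.1, $M\cap G_0$ acts trivially on each $\Lambda_i$, since otherwise it would contain a non-abelian free group. So $M$ is finite. It then centralizes a finite index subgroup, and is trivial. ∎

The *support* of $K\le G$ is the set of $i\in I$ for which $K\cap G_0$ acts non-trivially on $\Lambda_i$.

**Lemma 5.3.** *The members of a splitting $K_1,\dots,K_m$ of $G$ are infinite, and their product is direct. Their supports are non-empty and partition $I$. In particular $m\le D_{\rm gt}$.*

*Proof.* An element of $K_a\cap\prod_{b\neq a}K_b$, or of a finite $K_a$, centralizes a finite index subgroup of $G$. So it is trivial by Lemma 5.2.

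The groups $K_a\cap G_0$ are thus non-trivial, and are normal in their product, which has finite index. Faithfulness shows that the supports are non-empty, and finite index shows that they cover $I$. By Lemma 3.1, if $K_a\cap G_0$ acts non-trivially on $\Lambda_i$, then the other groups $K_b\cap G_0$ act trivially on it. ∎

By Lemma 3.1, the support of a member of a splitting consists of the factors on which its preimage in $\Gamma_0$ is of general type. So it depends only on the commensurability class of the member.

**Lemma 5.4.** *Let $K,L\le G$ commute, with $KL$ of finite index. If $K'\le K$ has finite index, then $C_G(K')=C_G(K)$, and this group contains $L$ with finite index.*

*Proof.* We may shrink $K'$ so that it is normal in $K$. Put $C=C_G(K')$. The centre of $K'$ centralizes $K'L$, so it is trivial. Hence $C\cap K'L=L$, and $L$ has finite index in $C$. Let $L'$ be the normal core of $L$ in $C$.

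Take $a\in K$ and $c\in C$. Since $a$ normalizes $C$, we have $[a,c]\in C$. Since $a$ centralizes $L'$ and $c$ normalizes $L'$, the commutator also centralizes $L'$. So it centralizes $K'L'$ and is trivial. Thus $C=C_G(K)$. ∎

*Proof of Theorem 5.1.* The first two assertions follow from Lemma 5.2. If $G$ is trivial, take $F=0$. Otherwise, by Lemma 5.3, choose a splitting $L_1,\dots,L_F$ with $F$ maximal. Define
$$\Gamma_j=C_G\Big(\prod_{l\ne j}L_l\Big).$$
By Lemma 5.4, $L_j$ has finite index in $\Gamma_j$. For $l\ne j$, the group $\Gamma_j$ centralizes $L_l$, so by Lemma 5.4 it centralizes $\Gamma_l$. Thus the $\Gamma_j$ form a splitting, and $\Gamma_j=C_G(\prod_{l\ne j}\Gamma_l)$.

By Lemma 5.2, finite index subgroups of $\Gamma_j$ have no non-trivial finite normal subgroups. By maximality of $F$, they are not non-trivial direct products. So $\Gamma_j$ is strongly irreducible.

*Item (2).* Let $p_j\colon\Gamma'\to\Gamma_j$ be the projections, and put $K_a'=K_a\cap\Gamma'$. For fixed $j$, the groups $p_j(K'_a)$ commute and generate a finite index subgroup of $\Gamma_j$. By maximality of $F$, exactly one of them is non-trivial. So the sets $J_a=\{j:p_j(K_a')\ne1\}$ form a partition, and $K_a'\le\prod_{j\in J_a}\Gamma_j$. These inclusions have finite index, because $\prod_aK_a'$ does.

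Suppose that $K_a$ is strongly irreducible. It contains $\prod_{j\in J_a}(K_a\cap\Gamma_j)$ with finite index, so $J_a$ is a singleton $\{j\}$. Now $K_a$ centralizes a finite index subgroup of $\prod_{l\ne j}\Gamma_l$. By Lemma 5.4, $K_a\le\Gamma_j$.

This proves (2), and uniqueness follows. Automorphisms of $G$ therefore permute the $\Gamma_j$, which completes (1).

*Item (3).* Let $\varphi$ be an isomorphism between finite index subgroups of $G$. Its domain contains a product $\prod_j K_j$ with $K_j\le\Gamma_j$ of finite index. The groups $\varphi(K_j)$ are strongly irreducible and form a splitting. By (2), $\varphi(K_j)$ has finite index in $\Gamma_{\pi(j)}$ for some permutation $\pi$. This gives the formula for $\operatorname{Comm}G$. When $\varphi\in\operatorname{Aut}\Gamma'$, take $K_j=\Gamma_j$. Surjectivity gives $\varphi(\Gamma_j)=\Gamma_{\pi(j)}$, and the other two formulas follow.

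*Item (4).* Since $\Gamma'$ is characteristic with trivial centralizer, $G$ embeds in $\operatorname{Aut}\Gamma'$, and restriction identifies $\operatorname{Aut}G$ with the normalizer of $G$ there. So $\operatorname{Out}G=N_{\operatorname{Out}\Gamma'}(\Phi)/\Phi$, where $\Phi=G/\Gamma'$ is finite.

This is virtually isomorphic to the centralizer of $\Phi$ in $\prod_j\operatorname{Out}\Gamma_j$. An element of that centralizer is determined by one coordinate in each $\Phi$-orbit of indices. The only constraint on the chosen coordinate $j$ is that it centralize $\Phi_j$. ∎

*Proof of Theorem B.* For $i\in I$, Lemma 3.3 replaces $X_i$ by a graph $X_i'$ on which $G_0=\Gamma_0/T$ acts. Let $I_j$ be the support of $\Gamma_j$. By Lemma 3.1, the preimage of $\Gamma_j\cap G_0$ in $\Gamma_0$ is of general type on the factors in $I_j$ and elliptic on those in $I\smallsetminus I_j$.

Elliptic factors can be discarded without losing (AU-)acylindricity or properness: fix a base point in them and add the diameter of its orbit to $\epsilon$. So if $P=\varnothing$, then $\Gamma_j\cap G_0$ acts (AU-)acylindrically on $\prod_{i\in I_j}X_i'$. If $P\ne\varnothing$ and $\Gamma$ is finitely generated, Lemma 4.3 shows that $G_0$ acts properly on $\prod_{i\in I}X_i'$. Hence $\Gamma_j\cap G_0$ acts properly on $\prod_{i\in I_j}X_i'$.

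Finally, induce these actions to $\Gamma_j$ and to $G$. The induced space is a finite product of copies of the original one, and two distant points are distant in one copy. An $\epsilon$-coarse stabilizer meets each coset of the finite index subgroup inside a translate of a $2\epsilon$-coarse stabilizer of that subgroup. So (AU-)acylindricity and properness persist. ∎

## 6. Examples

**The bounds are attained.** The group $\mathbb Z^a\times F_2^{\,b}$, acting on a product of lines and trees, has $k=D_{\rm lin}=a$ and $F=D_{\rm gt}=b$.

**The restrictions in (b) are needed.** Every countable group has a proper parabolic action [BF, §1]. This includes $\bigoplus_{\mathbb N}F_2$, which has trivial amenable radical and splittings of every length. The group $BS(1,2)$ acts properly on the product of $\mathbb H^2$ and a tree, with quasi-parabolic factors. It is amenable but not virtually abelian.

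**The radical need not split off.** The fundamental group of the unit tangent bundle of a closed hyperbolic surface acts properly and coboundedly on the product of $\mathbb H^2$ and a quasi-line; see [TW]. Here $\mathcal A=\mathbb Z$. The extension does not virtually split, since the Euler class is non-zero on every finite cover.

**Items (3) and (4) differ.** For $G=F_2\wr\mathbb Z/2$, the group $\operatorname{Out}G$ is virtually isomorphic to $\operatorname{Out}F_2$. The group $\operatorname{Out}\Gamma'$ is virtually $(\operatorname{Out}F_2)^2$.

**Finite generation is needed in the second part of Theorem B.** Let
$$\Gamma=\langle a,t_1,t_2,\dots\mid[t_n,a^n]=1\ \text{ for all } n\ge1\rangle.$$
In its Bass–Serre tree, give the edges for $t_n$ length $n$. Let $\Gamma$ also translate $\mathbb R$, by $a\mapsto1$ and $t_n\mapsto0$.

Each ball in the tree contains finitely many vertices, and every vertex or edge stabilizer acts on $\mathbb R$ faithfully by integer translations. An element that moves a point of the tree by less than its distance to the vertex set stabilizes its edge. It follows that the action on the product is uniformly proper, so (a) holds.

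Here $\mathcal A=T=1$ and $\Gamma_1=\Gamma$. But $\langle a\rangle$ is infinite, amenable and commensurated. By [BF, Theorem D], $\Gamma$ has no AU-acylindrical action with general type factors.

## 7. On a Conjecture by Sela

Sela's weak acylindricity [BF, §10.2] implies the following property, which is all that we use.

> **(W)** There is $r$ such that for every $\epsilon$ there are $R(\epsilon),N(\epsilon)$ with the following property. If $d(x,y)>R(\epsilon)$, then $\mathrm{set}_\epsilon(x,y)$ is a union of at most $N(\epsilon)$ classes, such that $g^{-1}h$ moves every point by at most $r$ whenever $g,h$ are in the same class.

The conjugate $hg^{-1}$ then also moves every point by at most $r$. Property (W) passes to subgroups and to invariant subspaces.

### 7.1. Weakly acylindrical eyries

*Proof of Theorem C.* By Theorem 4.1, $i\in I$. Elements of bounded displacement on $X_i$ lie in $T_i$. So by (W), each $\mathrm{set}_\epsilon(x,y)$ with $d(x,y)>R(\epsilon)$ is covered by $N(\epsilon)$ cosets of $T_i$. With Lemma 3.3, this shows that $\Gamma_0/T_i$ is acylindrically hyperbolic.

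**Step 1: every $\ell_i$-bounded set $S\subset\Gamma_0$ is covered by finitely many cosets of $T_i$.**

By (H6), each $x\in\Gamma$ is within $\sigma_i$-distance $E$ of some $g\in\Gamma_0$ with $\ell_j(g)\le E$ for all $j\ne i$. By (H5), every $\sigma_i$-bounded set is therefore covered by finitely many $\sigma_i$-balls of radius $E$.

Choose $y\in\Gamma$ and points $p\in\pi_{W_i}(1)$, $p'\in\pi_{W_i}(y)$ with $d(p,p')>R(2E)$. Both $S$ and $Sy$ are $\sigma_i$-bounded. So $S$ is a finite union of parts on which $\sigma_i(g,h)\le 2E$ and $\sigma_i(gy,hy)\le2E$. For $g,h$ in one part, $g^{-1}h\in\mathrm{set}_{2E}(p,p')$. This set is covered by finitely many cosets of $T_i$.

**Step 2: $T_i$ is finitely generated, and is of general type on $X_j$ for every $j\in I\smallsetminus\{i\}$.**

Given $z\in\Gamma$, use (H6) to find $g\in\Gamma_0$ with $\ell_i(g)\le E$ and $\sigma_j(g,z)\le E$ for all $j\ne i$. By Step 1, $g=\tau(z)f$, with $\tau(z)\in T_i$ and $f$ in a fixed finite set. So $\sigma_j(\tau(z),z)$ is uniformly bounded for all $j\ne i$. Hence $T_i$ is not elliptic on $X_j$, and Lemma 3.1 gives the second claim.

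Recall that $\ell_i$ is bounded on $T_i$. Consider the elements $\tau(z)^{-1}\tau(z')$ for $z,z'$ adjacent in the Cayley graph, and the elements $\tau(z)^{-1}z$ for $z\in T_i$. All the functions $\ell_1,\dots,\ell_D$ are bounded on these elements, so they form a finite set by (H5). Following an edge path from $1$ to $z\in T_i$ shows that they generate $T_i$.

**Step 3: if $C=C_{\Gamma_0}(T_i)$, then $CT_i$ has finite index in $\Gamma_0$.**

Put
$$\mathcal F=\{h\in\Gamma_0:\ell_j(h)\le E\text{ for all }j\ne i\}.$$
Let $s$ be a generator of $T_i$ and let $h\in\mathcal F$. Then $[s,h]\in T_i$ has bounded $\ell_i$, and $\ell_j([s,h])\le2\ell_j(s)+2E$ for $j\ne i$. By (H5) and (†), $\mathcal F$ is covered by finitely many cosets of $C$.

By (H6), $\Gamma_0=\mathcal F\cdot\{\ell_i\le E\}$. Since $C$ and $T_i$ are normal in $\Gamma_0$, Step 1 completes Step 3.

By Step 2 and Lemma 3.1, $C$ acts trivially on $\Lambda_j$ for $j\in I\smallsetminus\{i\}$. So its image $\overline C$ in $G$ has support $\{i\}$, and embeds with finite index in $\Gamma_0/T_i$. Together with the image of $T_i$, if that is non-trivial, it forms a splitting of $G$. By Theorem A(2) and Lemma 5.3, $\overline C$ is commensurable with a single $\Gamma_j$.

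If this holds for all $i\in I$, then $F=D_{\rm gt}$, so $k+F=D$ by Theorem 4.1. Moreover, $\Gamma_0/T$ contains a finite index subgroup of each factor of $\prod_{i\in I}\Gamma_0/T_i$. ∎

### 7.2. The first alternative

In a colorable HHG, the domains are partitioned into finitely many colors, each consisting of pairwise transverse domains. Shrink $\Gamma_0$ so that it preserves every color $c$. It then acts on the associated quasi-tree of metric spaces $\mathcal Y_c$ [BBF, HP].

We need two facts from [BBF, Theorem A]. First, the spaces $\mathcal CU$, for $U\in c$, embed in $\mathcal Y_c$ isometrically and equivariantly. Second, each has bounded nearest point projection to every other. In particular, two distinct unbounded ones are at infinite Hausdorff distance.

Under (S1), property (W) holds on each $\mathcal Y_c$. Hence it holds on each eyrie, and Theorem C applies.

**Proposition 7.1.** *Under (S1), no two orthogonal unbounded domains are nested in the same eyrie.*

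*Proof.* Suppose that $U\perp V$ are unbounded and nested in $W=W_i$. Then $U\sqsubsetneq W$. Let $c$ be the color of $U$, and let $r,R$ be the constants in (W) for $\mathcal Y_c$. Choose $y\in\Gamma$ with $d_U(1,y)>R(2E)+10E$, and $z_n\in\Gamma$ with $d_V(1,z_n)\to\infty$. Put
$$x_n=m_U(1,z_n),\qquad y_n=m_U(y,z_n).$$

By (H3), $\sup_Yd_Y(x_n,y_n)$ is bounded independently of $n$. By (H1), after passing to a subsequence, $w=x_n^{-1}y_n$ is constant. We have $d_{x_n^{-1}U}(1,w)=d_U(x_n,y_n)>E$. So by (H1) we may also assume that $x_n^{-1}U$ is constant, and that the coset $\Gamma_0x_n$ is constant.

Then $g_n=x_nx_1^{-1}$ lies in $\Gamma_0$, stabilizes $U$, and sends $x_1$ to $x_n$ and $y_1$ to $y_n$. It moves the points of $\pi_U(x_1)$ and $\pi_U(y_1)$ by at most $2E$, and these sets are more than $R(2E)$ apart. By (W), there is $m$ such that, for infinitely many $n$, the element
$$u_n=g_ng_m^{-1}=x_nx_m^{-1}$$
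moves every point of $\mathcal Y_c$ by at most $r$.

For such $n$ and any $h\in\Gamma_0$, the spaces $\mathcal C(hU)$ and $\mathcal C(u_nhU)$ are at finite Hausdorff distance. So $u_nhU=hU$, and $u_n$ preserves $\rho^{hU}_W=h\rho^U_W$. These sets have diameter at most $E$, and their union is coarsely dense in $\mathcal CW$. So the $u_n$ have uniformly bounded displacement on $\mathcal CW$.

By Lemma 3.4, $\sigma_i(x_m,u_nx_m)=\sigma_i(x_m,x_n)$ is bounded. This contradicts $d_V(x_m,x_n)\ge d_V(z_m,z_n)-2E\to\infty$. ∎

*Proof of the first part of Theorem D.* Fix $i\in I$, and let $\mathcal F$ be as in Step 3, with the word metric of $\Gamma$. By (H1) and (H6), it is at finite Hausdorff distance from $\{m_{W_i}(x,1):x\in\Gamma\}$. This set is a hierarchically hyperbolic space whose domains are those nested in $W_i$ [BHS2, Proposition 5.11].

A hierarchically hyperbolic space is hyperbolic if, in every orthogonal pair of domains, one has uniformly bounded diameter [BHS3, Corollary 2.16]. By Proposition 7.1 and (H1), $\mathcal F$ is quasi-isometric to a hyperbolic space.

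The natural map $\mathcal F\to\Gamma_0/T_i$ is coarsely Lipschitz. It is coarsely onto, by Step 1 and the equality $\Gamma_0=\mathcal F\cdot\{\ell_i\le E\}$. Suppose that $g,h\in\mathcal F$ have images at bounded distance. Then $\ell_i(g^{-1}h)$ is bounded, because $\ell_i$ is bounded on $T_i$, and $\ell_j(g^{-1}h)\le2E$ for $j\neq i$. So $d(g,h)$ is bounded.

The map is thus a coarse equivalence of quasigeodesic spaces, hence a quasi-isometry. So $\Gamma_0/T_i$ is hyperbolic. Theorems C and 4.1 now give the first part of Theorem D. ∎

### 7.3. Outer automorphisms

We use the theorem of Sela and Levitt [Se1, Le] in the following form. For a one-ended hyperbolic group, a finite index subgroup of its outer automorphism group maps to the product of the mapping class groups of the 2-orbifolds in its JSJ decomposition. The kernel is finitely generated and virtually abelian. It is commensurable with the group generated by one Dehn twist for each edge whose group has infinite centre, taken along any central element of infinite order.

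We also use that, in any graph of groups, twists about distinct edges commute as outer automorphisms [Le].

*Proof of the second part of Theorem D.*

**Reduction to a central extension.** Since $\Gamma$ is finitely generated, we may take $\Gamma_0$ characteristic. Let $Q_j$ be the intersection of all subgroups of $\Gamma_j$ of index at most $[G:G_0]$. Then $Q=\prod_jQ_j$ is characteristic in $G$, has finite index, and lies in $G_0$. Shrinking $\Gamma_0$ again, we may assume that $G_0=Q$.

By Theorem 4.1, $H=\Gamma_0/T_{\rm fin}$ is a central extension of $Q$ by $Z=T/T_{\rm fin}\cong\mathbb Z^k$. The subgroup $T_{\rm fin}$ is characteristic in $\Gamma$, being the torsion of $T=\Gamma_0\cap\mathcal A$.

Let $O$ be the quotient of $\operatorname{Aut}\Gamma$ by the conjugations by elements of $\Gamma_0$. The map $O\to\operatorname{Out}\Gamma$ is onto with finite kernel.

The map $O\to\operatorname{Out}H$ also has finite kernel. Indeed, among the automorphisms inducing the identity on $H$, those that are trivial on $\Gamma_0$ and on $\Gamma/\Gamma_0$ form a finite index subgroup. Its image in $O$ is a quotient of $H^1(\Gamma/\Gamma_0,Z(\Gamma_0))$. This group is finite, because the centre $Z(\Gamma_0)\le T$ is finitely generated.

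It is now enough to construct the required map on a finite index subgroup of $\operatorname{Out}H$. Its pullback to $O$ descends to a finite index subgroup of $\operatorname{Out}\Gamma$, since $B$ is residually finite and so has a finite index subgroup meeting any given finite subgroup trivially.

**The map.** The centre of $H$ is $Z$. The kernel of $\operatorname{Out}H\to\operatorname{Out}Q\times\mathrm{GL}(Z)$ is the group $M\cong\operatorname{Hom}(Q,Z)$ of maps $h\mapsto h\varphi(hZ)$. By Theorem A(2), $\prod_j\operatorname{Out}Q_j$ has finite index in $\operatorname{Out}Q$.

On a finite index subgroup of $\operatorname{Out}H$, let $\eta$ be the product of the Sela–Levitt maps for the $Q_j$ and, if $k>0$, of the actions on $Z$ and on $H_1(Q;\mathbb Z)/\text{torsion}$. Put $N=\ker\eta$. Then $M$ is central in $N$, and $N/M$ embeds in the product of the Sela–Levitt kernels. In particular, $N$ is finitely generated.

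**The kernel is virtually abelian.** We claim that two elements of $H$ with commuting images in $Q$ commute. Lift them to $a,b\in\Gamma_0$. Then $[a,b]\in T$, and $[a^n,b]\equiv[a,b]^n$ modulo $T_{\rm fin}$. So $n\beta([a,b])=\beta([a^n,b])$ is bounded, and $[a,b]\in T_{\rm fin}$, as claimed.

Thus $H$ is the central product over $Z$ of the preimages $H_j$ of the $Q_j$. Each $H_j$ acts on the JSJ tree of $Q_j$. By the claim, a central element of an edge group of $Q_j$ lifts to a central element of the corresponding edge group of $H_j$. So each of the chosen twists lifts to a twist of $H_j$. The lift fixes $Z$ pointwise, so it extends to $H$ by the identity on the other $H_l$.

These lifts generate an abelian subgroup $\Theta\le\operatorname{Out}H$. It acts trivially on $Z$, and its image in $\operatorname{Out}Q$ is commensurable with the product of the Sela–Levitt kernels. Hence
$$N\cap M\Theta=M\,(N\cap\Theta)$$
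has finite index in $N$. It is abelian because $M$ is central in $N$. ∎
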